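# The Capacity of Weakly Private Information Retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much download can a user of private information retrieval (PIR) save by asking for less than perfect privacy? We determine the exact capacity for every number of messages and every number $N\ge2$ of replicated servers, under both $(\varepsilon,\delta)$-differential privacy and maximal leakage. The maximal-leakage result also covers coalitions of up to half the servers. For mutual-information leakage with $K$ messages, we determine the tradeoff to within $O(K^{-1/2})$ bits. We determine it exactly for zero-error two-server schemes whose answers are no longer than a message. The same method gives the multi-server capacity of ON-OFF privacy for both families of Markov chains that Ye, Naim and El Rouayheb solved with one server. For arbitrary correlation and at least two non-colluding servers, it gives an efficient scheme with at most twice the optimal overhead.

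## 1. Problem and results

### 1.1 Model

Each of $N$ servers stores $K\ge2$ independent uniform $L$-bit messages $W_1,\dots,W_K$. A user holds a request $X\in[K]$ and a secret $U$ with finitely many values. Unless stated otherwise, $U=X$ and $X$ is uniform.

The user sends a discrete query $Q_n$ to server $n$, and $(U,X,Q_1,\dots,Q_N)$ is independent of the messages. The answer $A_n$ is an arbitrary function of $Q_n$ and the messages, with length determined by $Q_n$. Given each value of $U$, the user must recover $W_X$ with error probability tending to $0$ as $L\to\infty$.

The *cost* $D$ is the expected total answer length divided by $L$. The *optimal cost* is the infimum of achievable limiting costs, and the *capacity* is its reciprocal. The schemes below have zero error and the same cost for every value of the secret. So the results also hold under the zero-error and worst-case-request conventions.

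A *coalition* is a set $C$ of $T$ servers, and it sees $Q_C$. A bar denotes the average over coalitions. Put
$$\nu=N/T,\qquad D^*=1+\nu^{-1}+\dots+\nu^{-(K-1)}.$$
Sun and Jafar [2, 3] proved that $D^*$ is the optimal cost when every $Q_C$ is independent of $X$, and that a zero-error scheme attains it. We call that scheme *full PIR*.

We write $\log$ for $\log_2$, $x_+=\max(x,0)$, and
$$\Lambda(U\to Y)=\sum_y\max_uP(Y=y\mid U=u).$$
The *maximal leakage* from $U$ to $Y$ is $\log\Lambda(U\to Y)$.

### 1.2 Best previous results

**Differential privacy.** This relaxation is due to Toledo, Danezis and Goldberg [5]. For $\delta=0$, Samy, Attia, Tandon and Lazos [6] proved
$$D\ge\sum_{i=0}^{K-1}(Ne^\varepsilon)^{-i}.$$
The best scheme is that of Zhao, Huang, Tian and Sprintson [7]. They proved it optimal among reweightings of the Tian–Sun–Chen (TSC) code [4]. For $N=2$, fixed $\varepsilon$ and $K\to\infty$, these results place $D$ between $1+1/(2e^\varepsilon-1)$ and $2$.

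**Maximal leakage and mutual information.** Lin, Kumar, Rosnes, Graell i Amat and Yaakobi solved the single-server problem [8]. Their multi-server converses [9] restrict the query and answer alphabets. They are shown to be tight for $N=K=2$, in the mutual-information case when only one server leaks.

The best schemes are those of Qian, Zhou, Tian and Liu [10], extended to unequally trusted servers in [11]. Anand, Seshadri, Krishnan and Kurri [12] treat collusion and prove optimality within a particular class of schemes. A capacity result is also known for a different, converse-induced privacy metric [13].

**ON-OFF privacy.** Here the queries must be independent of a secret that is correlated with the request. For one server, Ye, Naim and El Rouayheb [1] express the optimum as an exponential-size linear program and prove $D\ge\Lambda(U\to X)$. They show that this bound is tight for $K=2$ and for a family of symmetric chains. Ye and El Rouayheb [14] give a multi-server scheme.

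### 1.3 New results

**Theorem 1 (differential privacy).** Let $N\ge2$, $T=1$ and $\varepsilon,\delta_1,\dots,\delta_N\ge0$. Require
$$P(Q_n\in E\mid X=k)\le e^\varepsilon P(Q_n\in E\mid X=l)+\delta_n$$
for all $n,k,l$ and all sets $E$. The optimal cost is
$$1+\frac{\bigl(1-\sum_n\delta_n\bigr)_+}{N-1}\left[1-\Bigl(\frac{e^\varepsilon}{e^\varepsilon+N-1}\Bigr)^{K-1}\right].$$

In particular, the scheme of [7] is optimal among all codes. For fixed $N$ and $\delta_n=0$, any fixed saving over full PIR requires $\varepsilon\ge\ln K-O(1)$.

**Theorem 2 (maximal leakage).** Let $N\ge2T$. If the maximal leakage from $X$ to each coalition is at most $\rho$, the optimal cost is
$$1+(D^*-1)\Bigl(1-\frac{\nu(2^\rho-1)}{K-1}\Bigr)_+ .$$
For $T=1$ and individual budgets $\rho_n$, replace $\nu(2^\rho-1)$ by $\sum_n(2^{\rho_n}-1)$.

More generally, let $U$ be any secret, and suppose the cost given each value of $U$ is at most $D$. Then
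$$\Lambda(U\to X)-1\ \le\ \nu\Bigl(\overline{\Lambda(U\to Q_C)}-1\Bigr)+(K-1)\frac{D-1}{D^*-1}+o(1),\tag{1}$$
where the $o(1)$ term is $0$ for zero-error schemes.

**Theorem 3 (mutual information).**

(a) Let $N\ge2T$ and $1\le D\le D^*$, and put $\beta=\frac{D^*-D}{\nu(D^*-1)}$. The least leakage $\overline{I(X;Q_C)}$ achievable at cost $D$ lies in the interval
$$\bigl[\,\beta\log K-\log(1+2/\sqrt K),\ \ \beta\log K\,\bigr].$$

(b) Let $N=2$ and $T=1$. For $\lambda>1$ and $0\le s\le K$, define
$$J_s=\int_0^\infty e^{-K\lambda t}\sinh^s t\,\cosh^{K-s}t\,dt,\qquad c_s=J_s/J_0 .$$
Every zero-error scheme whose answers each have at most $L$ bits satisfies
$$I(X;Q_1)+I(X;Q_2)\ge(2-D)\log(\lambda/c_1)-2\log\lambda.\tag{2}$$
For each $D\in(1,D^*)$, some such scheme attains equality for some $\lambda$.

For ON-OFF privacy, let $p_u$ be the law of $X$ given $U=u$. Let $D(p)$ be the optimal cost when every $Q_C$ is independent of $U$.

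**Theorem 4 (correlated secrets).**

(a) Let $1\le T\le N$ and $\theta=\sum_x\min_up_u(x)$. Then
$$(D^*-1)\frac{\Lambda(U\to X)-1}{K-1}\ \le\ D(p)-1\ \le\ (D^*-1)(1-\theta).$$

(b) Let $N\ge2$ and $T=1$, and define
$$\sigma=\min_{v\in\mathbb R_{\ge0}^K}\max_u\Bigl(\|(v-p_u)_+\|_1+\frac{\|(p_u-v)_+\|_1}{N-1}\Bigr).$$
Then $\sigma/2\le D(p)-1\le\sigma$. A scheme meeting the upper bound is obtained from a linear program of polynomial size.

For $N=1$, the lower bound in (a) is the converse of [1]. Corollary 5 shows that the two bounds in (a) coincide, for all $N$ and $T$, in both cases solved in [1].

The main contribution is the converses. The matching schemes in Theorems 1–3 are known schemes or simple mixtures of them. The idea is that a server can compute, from its own query, a submodular function describing its answer. We use that function to build tests for the request.

## 2. The entropy profile of an answer

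Fix the values of all queries and the request $k$. Entropies in this section are over the messages only. Let $d$ be the total answer length divided by $L$, and let
$$\eta=H(W_k\mid A_1,\dots,A_N)/L.$$
Regard $d$ and $\eta$ as functions of the request and the queries. Then $\mathbb E d=D$, and Fano's inequality gives $\mathbb E[\eta\mid U=u]=o(1)$. For zero-error schemes, $\eta=0$.

For $C\subseteq[N]$ and $S\subseteq[K]$, define
$$g_C(S)=H(A_C\mid W_{[K]\setminus S})/L,\qquad G=g_{[N]} .$$
**The function $g_C$ depends only on the queries sent to $C$.** We write $S+l$ for $S\cup\{l\}$ and $S-l$ for $S\setminus\{l\}$.

For $l\notin S$, independence of the messages gives
$$g_C(S+l)-g_C(S)=1-H\bigl(W_l\mid A_C,W_{[K]\setminus(S+l)}\bigr)/L.\tag{3}$$
This increment lies in $[0,1]$ and is nonincreasing in $S$. Hence $g_C$ is a *polymatroid*: it is nondecreasing and submodular, and $g_C(\emptyset)=0$. Its truncation $\min(g_C,1)$ is also a polymatroid. Since each server lies in a fraction $1/\nu$ of the coalitions,
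$$\nu\bar g([K])\le d.\tag{4}$$

We use Han's inequality [15, §17.6]: the joint entropy of $m\ge T$ variables is at most $m/T$ times the average joint entropy of $T$ of them. It also holds for conditional entropies.

**Lemma A.** Either let $f_C=g_C$ for all coalitions, or assume $N\ge2T$ and let $f_C=\min(g_C,1)$ for all coalitions. In both cases $g_C-f_C$ is nonnegative and nondecreasing, and for every $S\not\ni k$,
$$\nu\bar g(S+k)\ \ge\ 1-\eta+\bar f(S)+(\bar g-\bar f)(S+k).\tag{5}$$

*Proof.* The claim about $g_C-f_C$ is immediate. By (3), every coalition $C'$ satisfies
$$G(S+k)\ge1-\eta+G(S)\ge1-\eta+g_{C'}(S).\tag{6}$$
Han's inequality gives $G\le\nu\bar g$. Averaging (6) proves the first case, which is the basic step of Sun and Jafar's converse.

For the second case, choose a uniformly random ordered pair $(C,C')$ of disjoint coalitions, and put $B=[N]\setminus C$. We claim that
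$$g_C(S+k)+g_B(S+k)\ge1-\eta+g_{C'}(S)+\bigl(g_C(S+k)-1\bigr)_+ .$$
If $g_C(S+k)\le1$, this follows from (6) and $G\le g_C+g_B$. Otherwise it follows from $g_B(S+k)\ge g_{C'}(S)$.

Han's inequality within $B$ gives $g_B\le(\nu-1)\mathbb E[g_{C'}\mid C]$. Average the claim and use $\bar g(S)\ge\bar f(S)$ to obtain (5). ∎

Taking $S=\emptyset$ in (5) and using (4) shows that $d\ge1-\eta$.

## 3. Proof of Theorem 1

Put $\Delta=\sum_n\delta_n$ and $\kappa=e^\varepsilon/(e^\varepsilon+N-1)$.

### Converse

Let $\Phi_k(S)=\sum_n\mathbb E[g_n(S)\mid X=k]$ and $\eta_0=\mathbb E\eta$. Let $a_j$ be the average of $\Phi_k(S)$ over pairs $(k,S)$ with $|S|=j$ and $k\in S$. Let $b_j$ be the same average with $k\notin S$. By (4), and by (5) with $f=g$,
$$a_K\le D,\qquad b_0=0,\qquad a_{j+1}\ge1-\eta_0+b_j/N\quad(0\le j<K).\tag{7}$$

Integrating the privacy condition over level sets gives, for every $[0,1]$-valued function $\varphi$,
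$$\mathbb E[\varphi(Q_n)\mid X=k]\le e^\varepsilon\,\mathbb E[\varphi(Q_n)\mid X=l]+\delta_n .$$
Apply this to the *increment* $\varphi=g_n(S)-g_n(S-k)$, where $k$ and $l$ are distinct elements of $S$. This is allowed by (3). Summing over the servers,
$$\Phi_k(S)-\Phi_k(S-k)\le e^\varepsilon\bigl(\Phi_l(S)-\Phi_l(S-k)\bigr)+\Delta .$$
Averaging over all such triples $(S,k,l)$ with $|S|=j+1$ gives
$$a_{j+1}-b_j\le e^\varepsilon(a_{j+1}-a_j)+\Delta\qquad(1\le j<K).\tag{8}$$

Put $y_j=a_j-1+\eta_0$. By (7), $y_1\ge0$ and $b_j\le Ny_{j+1}$. Substituting into (8),
$$y_{j+1}\ge\kappa y_j+(1-\kappa)\frac{1-\Delta-\eta_0}{N-1}.$$
Iterating,
$$D\ge1-\eta_0+(1-\kappa^{K-1})\frac{1-\Delta-\eta_0}{N-1}.$$
We also have $D\ge1-\eta_0$. Letting $\eta_0\to0$ proves the converse.

### Achievability

First take $\Delta=0$ and use the scheme of [4, 7]. Split each message into blocks $W_l[1],\dots,W_l[N-1]$, and set $W_l[0]=0$. On query $v\in\mathbb Z_N^K$, a server returns $\bigoplus_lW_l[v_l]$, or nothing if $v=0$.

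To retrieve $W_k$, draw the coordinates $v_l$ with $l\ne k$ independently from the law $m$ given by $m(0)=\kappa$ and $m(i)=\kappa e^{-\varepsilon}$ for $i\neq0$. Send these same coordinates to all servers. Give server $n$ the coordinate $v_k=Z+n$, where $Z$ is uniform on $\mathbb Z_N$. Differences of the answers yield every block of $W_k$.

Each server sees $v$ with probability $N^{-1}\prod_{l\ne k}m(v_l)$. The likelihood ratio between requests $k$ and $l$ is therefore $m(v_l)/m(v_k)\le e^\varepsilon$. With probability $\kappa^{K-1}$ one server is silent, and otherwise none is. So the cost is $(N-\kappa^{K-1})/(N-1)$.

In general we may assume $\Delta\le1$, by lowering the $\delta_n$ if necessary. With probability $\delta_n$, ask server $n$ for $W_k$ openly and send a null query to the others. With probability $1-\Delta$, use the scheme above. This mixture has the required privacy and cost. ∎

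## 4. Proof of Theorem 2

### A score for each candidate request

For a set function $f$, let $a_j^l(f)$ be its average over the $j$-sets containing $l$. Let $b_j^l(f)$ be its average over the $j$-sets not containing $l$. Define
$$s_l(f)=\sum_{j=1}^{K-1}w_j\bigl(a_j^l(f)-b_j^l(f)\bigr),\qquad w_j=\frac{\nu^{j-K}}{D^*-1}.$$
The weights $w_j$ are nondecreasing and sum to $1$.

**Lemma B.** Every polymatroid $f$ satisfies $\sum_ls_l(f)=0$ and $s_l(f)\ge-f([K])/(K-1)$.

*Proof.* Averaged over $l$, both $a_j^l$ and $b_j^l$ equal the average of $f$ over all $j$-sets. This proves the first claim.

Monotonicity gives $a_j^l\ge b_{j-1}^l$. Submodularity makes $b_j^l-b_{j-1}^l$ nonincreasing in $j$. By Chebyshev's sum inequality,
$$-s_l(f)\le\sum_{j=1}^{K-1}w_j(b_j^l-b_{j-1}^l)\le\frac{b^l_{K-1}}{K-1}\le\frac{f([K])}{K-1}.\qquad∎$$

**Lemma C.** Fix the queries and the request $k$, and take $f_C$ as in either case of Lemma A. Put $\Gamma=(d-1+D^*\eta)/(D^*-1)$. Then for every $l$,
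$$\nu\,s_l(\bar f)\ \ge\ \frac{K\,\mathbf 1\{l=k\}-1}{K-1}-\Gamma .\tag{9}$$

*Proof.* Since $d\ge1-\eta$, we have $\Gamma\ge0$. Hence $d-1\le(D^*-1)\Gamma\le(K-1)\Gamma$. Lemma B and (4) give $\nu s_l(\bar f)\ge-d/(K-1)$, which proves (9) for $l\ne k$.

For $l=k$, put $z_j=\nu a_j^k(\bar g)$. Then $z_1\ge1-\eta$ by (5), and $z_K\le d$ by (4). Average (5) over the $j$-sets $S\not\ni k$. Since $\bar g-\bar f$ is nondecreasing, $a^k_{j+1}(\bar g-\bar f)\ge a^k_j(\bar g-\bar f)$. Therefore
$$z_{j+1}\ge1-\eta+z_j/\nu-\bigl(a_j^k(\bar f)-b_j^k(\bar f)\bigr)\qquad(1\le j<K).$$
Iterating gives $d\ge(1-\eta)D^*-\nu(D^*-1)s_k(\bar f)$, which is (9). ∎

### Converse

For each $l$, choose $u_l$ maximizing $P(X=l\mid U=u)$. Take the expectation of (9) given $U=u_l$, and sum over $l$:
$$\nu\sum_l\mathbb E[s_l(\bar f)\mid u_l]\ \ge\ \frac K{K-1}\bigl(\Lambda(U\to X)-1\bigr)-K\,\frac{D-1}{D^*-1}-o(1).\tag{10}$$
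This uses only the average of the costs given $u_1,\dots,u_K$. When $U=X$, that average is the cost under a uniform request.

Now take $f_C=\min(g_C,1)$. By Lemma B, the numbers $s_l(f_C)+\frac1{K-1}$ are nonnegative and sum to $\frac K{K-1}$. They are functions of $Q_C$. Hence
$$\sum_l\mathbb E\Bigl[s_l(f_C)+\tfrac1{K-1}\Bigm|u_l\Bigr]\le\frac K{K-1}\sum_q\max_uP(Q_C=q\mid u).$$
Equivalently,
$$\sum_l\mathbb E[s_l(f_C)\mid u_l]\le\frac K{K-1}\bigl(\Lambda(U\to Q_C)-1\bigr).$$
Average over $C$ and combine with (10) to obtain (1).

For $U=X$ we have $\Lambda(U\to X)=K$. Then (1) and $D\ge1-o(1)$ give both stated lower bounds on the cost.

### Achievability

We use the mixture of [10–12]. With probability $\pi_n$, ask server $n$ for the message openly and send null queries to the others. Otherwise run full PIR. Then
$$D=1+(D^*-1)\Bigl(1-\sum_n\pi_n\Bigr),\qquad\Lambda(X\to Q_C)=1+(K-1)\sum_{n\in C}\pi_n .$$
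Take $\pi_n=\frac{2^\rho-1}{T(K-1)}$, or $\pi_n=\frac{2^{\rho_n}-1}{K-1}$ for individual budgets. If these sum to more than $1$, scale them to sum to $1$. ∎

Some restriction on $T$ is necessary. For $N=T=1$ and $K=4$, split the messages into two pairs and download the pair containing the request. This has $\rho=1$ and cost $2$, whereas the formula would give $3$.

## 5. Proof of Theorem 3

Call $\pi_k(q)\ge0$ a *guess* if $\sum_k\pi_k(q)\le1$ for every query $q$. By Gibbs' inequality, every guess satisfies
$$I(X;Q)\ge\mathbb E\log\bigl(K\pi_X(Q)\bigr).\tag{11}$$

### 5.1 Part (a)

For the upper bound, use the mixture of Section 4, asking each server openly with probability $\beta/T$. Its cost is $D$. A coalition learns $X$ with probability $\beta$ and learns nothing otherwise.

For the lower bound, let $f_C=\min(g_C,1)$. Rewrite (5) as
$$(\nu-1)\bar g(S+k)+\bar f(S+k)-\bar f(S)\ge1-\eta .$$
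Since $\bar g-\bar f$ is nondecreasing, (4) gives $\bar g(S+k)\le d/\nu-\bigl(\bar f([K])-\bar f(S+k)\bigr)$. As $\nu\ge2$, it follows that
$$\bigl[\bar f(S+k)-\bar f(S)\bigr]-\bigl[\bar f([K])-\bar f(S+k)\bigr]\ge1-\eta-(1-1/\nu)d.\tag{12}$$

Order $[K]$ uniformly at random. For a polymatroid $f\le1$, let $m_l\in[0,1]$ be the increment of $f$ when $l$ is added in this order. Define
$$x_l=\mathbb E\,m_l,\qquad y_l=\mathbb E\sum_{i\text{ after }l}m_i,\qquad\phi_l(f)=x_l-y_l .$$
The $x_l$ are the Shapley values of $f$. They are nonnegative and sum to at most $1$.

In (12), let $S$ be the set of predecessors of $k$. Taking expectations and using $D^*-1\le1/(\nu-1)$,
$$\mathbb E\,\phi_X(\bar f)\ge1-(1-1/\nu)D-o(1)\ge\beta-o(1).\tag{13}$$

We claim that $\sum_lK^{\phi_l(f)}\le K+2\sqrt K$. By convexity, $K^x\le1+2x(\sqrt K-1)$ on $[0,\frac12]$. This proves the claim when all $x_l\le\frac12$.

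Otherwise, say $x_1>\frac12$. Each $l\ne1$ precedes $1$ with probability $\frac12$, and $m_1\le1$, so $y_l\ge x_1-\frac12$. Consequently
$$\sum_lK^{\phi_l(f)}\le K^{x_1}+K^{1/2-x_1}\bigl(K+\sqrt K-2\bigr).$$
The right side is convex in $x_1$, and it is at most $K+2\sqrt K$ at both $x_1=\frac12$ and $x_1=1$. This proves the claim.

So $K^{\phi_l(f_C)}/(K+2\sqrt K)$ is a guess for coalition $C$. Apply (11), average over $C$, and use (13). ∎

### 5.2 Part (b)

Put $r=c_1$ and $\zeta=r/\lambda$. Let $t>0$ have density proportional to $e^{-K\lambda t}\cosh^Kt$, and put $\omega=\tanh t$. Then $c_s=\mathbb E\,\omega^s$. Integration by parts gives
$$K\lambda c_s=s\,c_{s-1}+(K-s)c_{s+1}\qquad(1\le s\le K).\tag{14}$$
By Cauchy–Schwarz, the ratios $c_{s+1}/c_s$ are nondecreasing. By (14), the last one is $c_K/c_{K-1}=1/\lambda$. Using $c_2\le r/\lambda$ in (14) with $s=1$ gives
$$\zeta\le\frac1{K(\lambda^2-1)+1}\le\frac1{2\lambda^2-1}.\tag{15}$$

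**Achievability.** Use a reweighted TSC code, as in [9, 10]. To retrieve $W_k$, choose $S\subseteq[K]-k$ with probability proportional to $c_{|S|}c_{|S|+1}$. Send $S$ and $S+k$ to the two servers in random order. Each server returns the XOR of the named messages, or nothing for the empty set.

Given a query $S'$, the posterior probability of $k$ is proportional to $c_{|S'\triangle\{k\}|}$. By (14), the normalizing sum is $K\lambda c_{|S'|}$ for $S'\neq\emptyset$. For $S'=\emptyset$ it is $K\lambda\zeta$. Hence the two servers' posteriors of the true request have product $(K\lambda)^{-2}\zeta^{-(2-d)}$. This gives equality in (2).

The cost is continuous in $\lambda$. It tends to $D^*$ as $\lambda\downarrow1$, because all $c_s\to1$. It tends to $1$ as $\lambda\to\infty$, because $c_{s+1}/c_s\le1/\lambda$.

**Converse.** For server $i$, put $h_i=1-g_i$ and $x_i=h_i([K])$. The length restriction gives $h_i\ge0$. Also $x_1+x_2\ge2-d$. By (11), it suffices to construct a guess such that, whenever $(q_1,q_2)$ retrieves $W_k$,
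$$K^2\pi_k(q_1)\pi_k(q_2)\ge\lambda^{-2}\zeta^{-x_1-x_2}.\tag{16}$$

*Step 1: the default guess.* Given $\omega$, let $R\subseteq[K]$ contain each element independently with probability $1-\omega$. Below, expectations are over $(\omega,R)$. For $h=1-g$ and $x=h([K])$, define
$$F(h)=\mathbb E\,h(R),\qquad F_l(h)=\mathbb E\bigl[h(R-l)-(1-\omega)h(R+l)\bigr].$$
Note that $F_l(h)\ge\mathbb E[\omega h(R-l)]>0$. We claim that
$$\sum_lF_l(h)=K\lambda\bigl(F(h)-(1-\zeta)x\bigr),\qquad F(h)\le x+(1-x)r.\tag{17}$$

The identity is linear in $h$, so it suffices to check it on the basis $h(R)=\mathbf 1\{R\cap S=\emptyset\}$, $S\subseteq[K]$. There $F=c_{|S|}$, $F_l=c_{|S\triangle\{l\}|}$ and $x=\mathbf 1\{S=\emptyset\}$. The identity becomes (14) for $S\neq\emptyset$, and $r=\lambda\zeta$ for $S=\emptyset$.

For the inequality, submodularity gives $g(R)\ge\sum_{l\in R}\bigl(g([l])-g([l-1])\bigr)$. Hence $\mathbb E\,g(R)\ge(1-r)g([K])$, as required.

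The *default guess* is $\pi_l=F_l/\sum_jF_j$.

*Step 2: a product inequality.* We show that
$$F_k(h_1)F_k(h_2)\ge F(h_1)F(h_2).\tag{18}$$
Define
$$P_i=h_i(R+k),\qquad\xi=1-G(R-k)-P_1-P_2,\qquad\chi_i=G(R-k)-g_i(R-k).$$
Zero-error decoding gives $1+G(R-k)=G(R+k)\le2-P_1-P_2$, so $\xi\ge0$. The quantity $\chi_i$ equals $H(A_{3-i}\mid A_i,W_{[K]\setminus(R-k)})/L$, so it is nonnegative and nondecreasing in $R$. The quantity $P_i$ is nonnegative and nonincreasing in $R$.

Put $\alpha_i=\mathbb E[P_i+\omega P_{3-i}+\omega\xi]$. This is positive, because $P_1+P_2+\xi=1$ when $R=\emptyset$. Since $h_1(R-k)=P_1+P_2+\xi+\chi_1$,
$$F(h_1)=\alpha_1+\mathbb E[\omega\chi_1],\qquad F_k(h_1)\ge\alpha_2+\mathbb E\chi_1 .$$
The set $R$ decreases stochastically as $\omega$ increases. Chebyshev's association inequality therefore gives
$$\mathbb E[\omega\chi_1]\le r\,\mathbb E\chi_1,\qquad\mathbb E[\omega P_2]\ge r\,\mathbb EP_2 .$$
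The second inequality implies $\alpha_1\ge r\alpha_2$. Combining these facts gives $\alpha_1F_k(h_1)\ge\alpha_2F(h_1)$. Multiplying by the symmetric inequality proves (18).

*Step 3: when the default guess suffices.* We claim that, if $x\le\frac12$ or $\lambda\le3$, then
$$\frac{x+(1-x)r}{\zeta x+(1-x)r}\ge\zeta^{-x}.\tag{19}$$
By (17), this gives $K\pi_k\ge\lambda^{-1}\zeta^{-x}F_k/F$ for the default guess. Then (18) yields (16) whenever both queries satisfy the condition of the claim.

Equality holds in (19) at $x=0$ and $x=1$. Let $0<x<1$, and put $\ell=\ln(1/\zeta)$ and $\mathcal E(a)=\int_0^1e^{as}ds$. Then (19) rearranges to
$$\mathcal E(\ell-\ell x)/\mathcal E(-\ell x)\ge\lambda .$$
Since $\mathcal E$ is log-convex, the left side is nonincreasing in $x$. At $x=\frac12$ it equals $\zeta^{-1/2}$, which is at least $\lambda$ by (15).

At $x=1$ it equals $\ell/(1-e^{-\ell})$, which increases with $\ell$. By (15), it remains to check that
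$$\psi(\lambda)=\ln(2\lambda^2-1)-\lambda+\frac{\lambda}{2\lambda^2-1}\ge0\qquad(1\le\lambda\le3).$$
The derivative $\psi'$ has the sign of $(\lambda-1)(1+3\lambda+2\lambda^2-2\lambda^3)$. The cubic has exactly one positive root, so $\psi$ first increases and then decreases. Finally, $\psi(1)=0$ and $\psi(3)=\ln17-48/17>0$.

*Step 4: the remaining queries.* Let $\lambda>3$, so that $\zeta\le1/17$. For a query with $x>\frac12$, put $y_l=h([K]-l)-x$ and replace the default guess by
$$K\pi_l=1+\tfrac2\lambda\bigl(2y_l-(1-x)\bigr).$$
Submodularity gives $\sum_ly_l\le1-x$, so this is a guess.

Suppose $x_1>\frac12$; the case $x_2>\frac12$ is symmetric. Taking $R=[K]$ in $P_1+P_2\le h_1(R-k)$ gives $x_2\le y_k\le1-x_1$, where $y_k$ refers to $q_1$. So $q_2$ uses the default guess.

Put $z=1-x_1-x_2\in[0,\frac12]$. Step 2 gives $F_k(h_2)\ge\alpha_1\ge x_1$. Using (17) and $x_1>\frac12$, we obtain
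$$K\pi_k(q_2)\ge\frac1{\lambda^2\zeta\,(1+2z+2x_2/\lambda)},\qquad K\pi_k(q_1)\ge1-\frac{2z}3+\frac{2x_2}\lambda .$$
On $[0,\frac12]$, the derivative of $\ln\frac{1+2z}{1-2z/3}$ is $\frac8{(1+2z)(3-2z)}\le\frac83<\ln17$. Hence $1-2z/3\ge\zeta^z(1+2z)$. The product of the two bounds is therefore at least $\lambda^{-2}\zeta^{z-1}$, which is (16). ∎

## 6. ON-OFF privacy

### Proof of Theorem 4(a)

Each query is independent of $U$, so the cost is the same given every value of $U$. Take $f_C=g_C$, for which (10) holds for all $T\le N$. Since $Q_C$ is independent of $U$, Lemma B gives
$$\sum_l\mathbb E[s_l(f_C)\mid u_l]=\mathbb E\sum_ls_l(f_C)=0.$$
So the left side of (10) vanishes, which proves the lower bound.

For the upper bound, given $(U,X)=(u,x)$, ask server 1 for $W_x$ openly with probability $\min_{u'}p_{u'}(x)/p_u(x)$. Otherwise run full PIR. The law of each $Q_C$ does not depend on $u$, and the cost is $\theta+(1-\theta)D^*$. ∎

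### Proof of Theorem 4(b)

**Lower bound.** Fix the queries and the request $k$, and put
$$i_l=\sum_n\bigl(g_n([K])-g_n([K]-l)\bigr)\ge0.$$
Inequality (5) with $f=g$ and $S=[K]-k$, together with $d\ge1-\eta$, gives
$$(1-i_k)_+\le(N-1)(d-1)+N\eta .$$
Submodularity gives $\sum_li_l\le d$. Together with (5) at $S=\emptyset$, it also gives
$$\sum_{l\ne k}i_l\le\sum_n\bigl(g_n([K])-g_n(\{k\})\bigr)\le d-1+\eta.$$
Hence $\sum_l\bigl(i_l-\mathbf 1\{l=k\}\bigr)_+\le d-1+\eta$.

By privacy, $v_l=\mathbb E[i_l\mid U=u]$ does not depend on $u$. Jensen's inequality now gives, for every $u$,
$$\|(p_u-v)_+\|_1\le(N-1)(D-1)+o(1),\qquad\|(v-p_u)_+\|_1\le D-1+o(1).$$
Therefore $\sigma\le2(D(p)-1)$.

**Upper bound.** If $\sigma\ge1/(N-1)$, use full PIR. Otherwise find a minimizing $v$ by linear programming, and put
$$b=\max_u\|(p_u-v)_+\|_1,\qquad a=\|v\|_1-1+b=\max_u\|(v-p_u)_+\|_1 .$$
Both maxima are attained at the same $u$. So $\sigma=a+b/(N-1)$, and hence $a<1-b$.

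For each $u$, choose a vector $0\le m_u\le\min(p_u,v)$ of total mass $1-b$. Given $(U,X)=(u,x)$, run full PIR with probability $1-m_u(x)/p_u(x)$. Otherwise:

1. Choose an ordered pair of distinct servers uniformly at random.
2. Ask the first for $W_x$ openly.
3. Ask the second openly for at most one decoy, choosing $W_l$ with probability $(v_l-m_u(l))/(1-b)$. These probabilities sum to $a/(1-b)<1$.
4. Send null queries to all unused servers.

Given any $u$, a server receives a full-PIR query with probability $b$, an open request for $W_l$ with probability $v_l/N$, and a null query otherwise. So the scheme is private. Its cost is $\|v\|_1+bD^*\le1+\sigma$. ∎

Decoys can reduce the overhead by an unbounded factor. Let $p_u$ be uniform on $[K]-u$ for $u\in[K]$. Taking $v_l=1/(K-1)$ gives $D(p)-1\le1/(K-1)$. The scheme of [14] runs full PIR on a set that contains $X$ and is independent of $U$. Here such a set always has at least two elements, so that scheme has overhead at least $1/N$.

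### Requests over time

In the model of [1], the requests $X_0,X_1,\dots$ form a Markov chain, the messages are fresh at each time, and the user knows the next request. Privacy is ON at time $0$. Let $\mathcal B_t$ consist of the ON times up to $t$ and all times after $t$. Each coalition's queries up to time $t$ must be jointly independent of $X_{\mathcal B_t}$. Let $\tau\le t$ be the last ON time.

**Corollary 5.** For all $1\le T\le N$, the optimal cost $D_t$ at time $t$ is $D(p)$ for $X=X_t$ and $U=(X_\tau,X_{t+1})$. These costs are achievable simultaneously. Moreover,
$$D_t=\theta+(1-\theta)D^*$$
in the following two cases.

1. $K=2$, for any chain.
2. The chain is symmetric: it stays put with probability $\alpha\ge1/K$ and otherwise moves to a uniformly chosen other state, and its initial law has full support. With $\mu=\frac{K\alpha-1}{K-1}$, $s=t-\tau$ and $0^0=1$,
$$\theta=\frac{(1-\mu)(1-\mu^s)}{1+(K-1)\mu^{s+1}}.$$

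*Proof.* The reduction to $D(p)$ follows [1]. Since $U$ is part of $X_{\mathcal B_t}$, we have $D_t\ge D(p)$.

Conversely, use a one-shot scheme with fresh randomness at each time. By induction, a coalition's earlier queries are independent of $X_{\mathcal B_{t-1}}=(X_t,X_{\mathcal B_t})$. They are therefore independent of the pair formed by its current queries and $X_{\mathcal B_t}$. By the Markov property, $X_t$ depends on $X_{\mathcal B_t}$ only through $U$. So the current queries are also independent of $X_{\mathcal B_t}$, which completes the induction.

The bounds of Theorem 4(a) coincide whenever $\Lambda(U\to X)\ge K-(K-1)\theta$. For $K=2$ this holds because $\max_up_u(x)=1-\min_up_u(3-x)$.

For the symmetric chain, the $s$-step transition probabilities are $P^s_{ij}=\mu^s\mathbf 1\{i=j\}+(1-\mu^s)/K$, and
$$p_{(i,j)}(x)=P^s_{ix}P_{xj}/P^{s+1}_{ij}.$$
Taking $i=j\ne x$ minimizes the numerator and maximizes the denominator. This gives $\min_up_u(x)=\theta/K$ with $\theta$ as stated. It also gives $p_{(x,x)}(x)=1-(K-1)\theta/K$, so the bounds coincide. ∎

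## 7. What remains open

Theorems 1 and 2 hold for arbitrary codes. Theorem 3(b) needs zero error and the restriction on answer length, so the exact mutual-information tradeoff for unrestricted codes remains open, within the gap in Theorem 3(a). We also do not determine the capacity for differential privacy with collusion, for maximal leakage with $T>N/2$, or for multi-server ON-OFF privacy under arbitrary correlation.
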